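\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\st}{\star}
\newcommand{\A}{\Rightarrow}
\newcommand{\no}{\bullet}
\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\el}[1]{\langle #1\rangle}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\Tag}{\mathrm{tag}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\thc}{\vdash_{\!c}}
\newcommand{\mi}{\mathit}

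\title{Inductive types and locally confluent rewriting\\
in the Calculus of Algebraic Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Calculus of Algebraic Constructions (CAC) allows objects and predicates
of the Calculus of Constructions to be defined by rewriting. Blanqui proved it
strongly normalizing assuming that reduction is confluent on untyped terms,
that predicate-level rules have no critical pairs, and that rules other than
those of weak recursors are safe. We prove that local confluence suffices,
that predicate-level rules may overlap if they are linear in their predicate
arguments, and that safeness can be replaced by unification of indices. This
unification may use the injectivity of a type constructor in any argument that
does not itself take a predicate as argument. Subject reduction and confluence
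on typable terms are consequences. Counterexamples show that the restrictions
on linearity and injectivity cannot be dropped.
\end{abstract}

\section{Introduction}

In the Calculus of Inductive Constructions (CIC) \cite{CP,Werner}, one computes
on an inductive type through its recursors. In the Calculus of Algebraic
Constructions (CAC) \cite{MSCS}, one gives rewrite rules, for objects or for
predicates, and types are compared modulo these rules. In both cases, type
checking relies on normalization. In \cite[Section 6]{FI}, Blanqui proved a
strong normalization theorem for CAC that covers nearly all the recursors of
CIC. Apart from its conditions on recursion, this theorem makes three
assumptions. We begin with a definition excluded by each of them.

The first assumption is that $\beta$-reduction and rewriting together are
confluent on all terms, typable or not. Consider subtraction, with two
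simplification rules:
\begin{equation}\label{minus}
x-0\to x\qquad (s\,x)-(s\,y)\to x-y\qquad x-x\to 0\qquad (s\,x)-x\to s\,0 .
\end{equation}
All critical pairs are joinable. However, there is an untypable term $t$ with
$t\to^* s\,t$, and $t-t$ reduces both to $0$ and to $s\,0$ \cite{BT}. Whether
local confluence is enough in the presence of predicate-level rules is asked in
\cite{Thesis}, and stated as an open problem in \cite{RTA03}.

The second assumption is that predicate-level rules have no critical pairs. It
is suggested in \cite[Section 3]{FI} that one should be able to accept the last
of the following rules, where $F\,n\,A\,B$ is the type of $n$-ary functions
from $A$ to $B$:
\begin{equation}\label{nary}
F\,0\,A\,B\to B\qquad F\,(s\,n)\,A\,B\to A\A F\,n\,A\,B\qquad
F\,(x+y)\,A\,B\to F\,x\,A\,(F\,y\,A\,B).
\end{equation}

The third assumption is \emph{safeness}: once the identifications imposed by
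typing are made, the predicate arguments of a left-hand side must be distinct
variables. It excludes strong elimination on McBride's heterogeneous equality
$\mi{JMeq}$ \cite{McBride}. It also excludes the usual definitions by matching
on a family indexed by types. With
$\mi{pair}:(A:\st)(B:\st)\,\mi{exp}\,A\A\mi{exp}\,B\A\mi{exp}\,(A\times B)$, one
would like to write:
\begin{equation}\label{gadt}
\begin{array}{rcl}
\mi{eval}\;X\;(\mi{pair}\,A\,B\,u\,v)&\to&
\mi{mk}\,A\,B\,(\mi{eval}\,A\,u)\,(\mi{eval}\,B\,v)\\
\mi{fst}\;A\;B\;(\mi{pair}\,A'\,B'\,u\,v)&\to&u
\end{array}
\end{equation}
where $\mi{eval}:(X:\st)\,\mi{exp}\,X\A X$,
$\mi{fst}:(A:\st)(B:\st)\,\mi{exp}\,(A\times B)\A\mi{exp}\,A$, and $\mi{mk}$ is
the constructor of $\times$. The first rule identifies $X$ with $A\times B$.
The second uses the injectivity of $\times$. Moreover, $\mi{pair}$ violates the
condition (I6) of \cite{MSCS}, which asks the predicate arguments of a
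constructor to be arguments of its output type.

Our main result, Theorem \ref{main}, accepts all these definitions, together
with non-free constructors, matching on defined symbols, non-strictly positive
types and inductive-recursive types. It assumes only local confluence, and
neither safeness nor (I6). The three assumptions cannot simply be deleted, and
Section \ref{limits} shows that the restrictions we put in their place are
needed. In particular, we determine exactly the kinds at which injectivity may
be used.

The closest results are the following. Blanqui, Genestier and Hermant
\cite{BGH} prove termination from local confluence in the $\lambda\Pi$-calculus
modulo rewriting. That calculus has no polymorphism, and they assume subject
reduction. Walukiewicz-Chrz\k{a}szcz \cite{Wal} treats the Calculus of
Constructions with object-level rules only. In \cite{MSCS}, predicate-level
rules may overlap only in the so-called primitive systems, which do not include
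(\ref{nary}). The size-based criterion of \cite{RTA04} assumes confluence and
subject reduction. Injective type constructors are modelled in \cite{SSSB}, for
a language with general recursive types.

We borrow several tools: reducibility candidates \cite{GLT}, the definition of
a partial interpretation as a fixpoint \cite{BGH}, stages of inductive types
and size annotations \cite{Mendler,RTA04} in their inflationary form
\cite{Abel}, and the unification of indices \cite{Coq92,McBride}. The argument
specific to this paper is Lemma \ref{coherence}. With polymorphism, the meaning
of a type is not determined by the term that it instantiates to, so one cannot
just interpret normal forms as in \cite{BGH}. We apply Newman's lemma instead
to a copy of the term whose predicate arguments are fresh variables.

\section{The Calculus of Algebraic Constructions}

We refer to \cite{Bar} for Pure Type Systems and follow the notations of
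\cite{FI}. The sorts are $\st$ and $\Box$. Each variable $x$ and each symbol
$f$ has a sort, $s_x$ or $s_f$. It is an \emph{object} variable or symbol if
this sort is $\st$, and a \emph{predicate} variable or symbol otherwise. The
set $\cT$ of terms, the \emph{objects} and the \emph{kinds} are given by:
\[
t::=s\mid x\mid f\mid [x:t]t\mid t\,t\mid (x:t)t\qquad
o::=x^\st\mid f^\st\mid [x:t]o\mid o\,t\qquad K::=\st\mid(x:t)K .
\]
A non-dependent product is written $U\A V$. A kind $(\vec x:\vec T)\st$ is
\emph{flat} if no $T_i$ is a kind. An occurrence of a symbol or of a free
variable is \emph{visible} if it lies in no subterm that is an object.

\begin{definition}[Symbols and rules]
Each symbol $f$ has a closed type $\tau_f=(\vec x:\vec T)U$, given with this
decomposition; $|\vec x|$ is the \emph{arity} of $f$. We require $x_i$ to be a
predicate variable iff $T_i$ is a kind, and we then speak of a \emph{predicate
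argument}. Likewise, $f$ is a predicate symbol iff $U$ is a kind.

A term is \emph{algebraic} if it is a variable or a symbol applied to algebraic
terms. A \emph{rule} is a pair $f\vec l\to r$ with $\vec l$ algebraic,
$|\vec l|$ the arity of $f$, and $\FV(r)\subseteq\FV(\vec l)$. We fix a set
$\cR$ of rules. A symbol is \emph{defined} if it heads a rule of $\cR$, and
\emph{constant} otherwise. Constant predicate symbols have $U=\st$.
\end{definition}

Let $\to$ be the union of $\beta$-reduction and of rewriting by $\cR$, let
$\downarrow$ be joinability, and let $\SN$ be the set of strongly normalizing
terms. Typing is defined in Figure \ref{typing}. Asking for the sort $s_x$ in
(prod) changes nothing, since any derivation of the second premise contains a
derivation of $\Gamma\vdash U:s_x$.

\begin{figure}[ht]
\caption{Typing rules}\label{typing}
\begin{gather*}
\text{(ax)}\ \vdash\st:\Box\qquad
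\text{(symb)}\ \frac{\vdash\tau_f:s_f}{\vdash f:\tau_f}\qquad
\text{(var)}\ \frac{\Gamma\vdash T:s_x}{\Gamma,x:T\vdash x:T}\ (x\text{ fresh})\\[1mm]
\text{(weak)}\ \frac{\Gamma\vdash t:T\quad\Gamma\vdash U:s_x}{\Gamma,x:U\vdash t:T}\ (x\text{ fresh})\qquad
\text{(prod)}\ \frac{\Gamma\vdash U:s_x\quad\Gamma,x:U\vdash V:s}{\Gamma\vdash(x:U)V:s}\\[1mm]
\text{(abs)}\ \frac{\Gamma,x:U\vdash v:V\quad\Gamma\vdash(x:U)V:s}{\Gamma\vdash[x:U]v:(x:U)V}\qquad
\text{(app)}\ \frac{\Gamma\vdash t:(x:U)V\quad\Gamma\vdash u:U}{\Gamma\vdash t\,u:V\{x\mapsto u\}}\\[1mm]
\text{(conv)}\ \frac{\Gamma\vdash t:T\quad\Gamma\vdash T':s}{\Gamma\vdash t:T'}\ (T\downarrow T')
\end{gather*}
\end{figure}

A term is \emph{saturated} if each visible occurrence of a defined predicate
symbol has at least as many arguments as its arity. We assume that each
$\tau_f$ is saturated and that $\vdash\tau_f:s_f$. Other typable terms need not
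be saturated.

\textbf{Except in Proposition \ref{counter}(1), $\to$ is assumed to be locally
confluent.} Algebraic left-hand sides do not overlap with $\beta$. So, by the
critical pair lemma, this just means that the critical pairs of $\cR$ are
joinable by $\to$. By Newman's lemma, each $t\in\SN$ has a unique normal form
$t^*$, and $\downarrow$ is an equivalence on $\SN$.

\section{Admissible rules}

We fix a \emph{precedence}, that is, a quasi-ordering $\ge$ on symbols whose
strict part $>$ is well-founded. Its equivalence is written $\simeq$. A
constant predicate symbol may only be equivalent to constant predicate symbols.

Each constant predicate symbol $C$ comes with a set $\Mon(C)$ of positions of
predicate arguments, and with a set of \emph{constructors}. A constructor is an
object symbol $c$, constant or defined, of type $(\vec y:\vec U)C\vec v$ and
arity $|\vec y|$, with $C$ fully applied. It comes with a set $\Acc(c)$ of
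\emph{accessible} argument positions.

\begin{definition}[Signs]\label{signs}
A set $Z$ of variables and constant predicate symbols has \emph{sign}
$\delta\in\{+,-\}$ in $T$ if one of the following holds:
\begin{enumerate}
\item no element of $Z$ is visible in $T$;
\item $T=(x:U)V$, $Z$ has sign $-\delta$ in $U$ and $\delta$ in $V$, and
$x\notin\FV(V)$ in case $\delta=-$ and $Z$ is visible in $U$;
\item $T=[x:U]v$, $Z$ is not visible in $U$ and has sign $\delta$ in $v$;
\item $T=h\vec t$ with $h$ a variable or a constant predicate symbol,
$\delta=+$ if $h\in Z$, and, whenever $Z$ is visible in $t_i$, $h$ is a symbol,
$i\in\Mon(h)$ and $Z$ has sign $\delta$ in $t_i$.
\end{enumerate}
\end{definition}

For every constructor $c:(\vec y:\vec U)C\vec v$, we require:
\begin{itemize}
\item[(C1)] The symbols visible in $\vec v$ are $<C$, and those visible in
$U_j$, for $j\in\Acc(c)$, are $\le C$.
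\item[(C2)] If $i\in\Mon(C)$, then $v_i$ is a variable that is visible in no
other $v_k$ and has sign $+$ in $U_j$ for all $j\in\Acc(c)$.
\end{itemize}

\begin{definition}[First-order symbols and statuses]
We fix a set $\cF_1$ of symbols, possibly empty. \emph{First-order terms} are
built from variables and fully applied symbols of $\cF_1$. The rules headed by
symbols of $\cF_1$ must consist of first-order terms, be non-duplicating, and
terminate on first-order terms. Two equivalent defined symbols are both inside
or both outside $\cF_1$.

A defined symbol $f:(\vec x:\vec T)U$ outside $\cF_1$ has a \emph{status}: a
sequence of multisets of positions $i$ such that $T_i$ has the form $C\vec v$
with $C$ constant. Its length depends only on the class of $f$. The positions
occurring in it are \emph{inductive}; symbols of $\cF_1$ have none. Let
$\vec a$ and $\vec b$ assign elements of an ordered set to the inductive
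positions of $f$ and of $g\simeq f$. We write $(f,\vec a)>(g,\vec b)$ if the
resulting sequences of multisets decrease in the lexicographic extension of the
multiset ordering.
\end{definition}

For each constant predicate symbol $C$ and each \emph{size variable} $a$, we
reserve a predicate variable $C^a$, called an \emph{annotated symbol}. We let
$C^\infty$ be $C$. \emph{Erasure} replaces each $C^a$ by $C$. If $T_i=C\vec v$
is the type of an inductive position, then $T_i[\vec a]$ denotes
$C^{a_i}\vec v$. For the other positions, $T_i[\vec a]=T_i$.

We now describe what can be learned from a match. There are four forms of
\emph{facts}: $m:T$, $b<a$, $t\sim u$ and $t\approx u$. Intuitively, $t\sim u$
says that $t$ and $u$ are convertible, and $t\approx u$ that they also denote
the same predicate. In a model, the first does not imply the second.

\begin{definition}[Analysis of a left-hand side]\label{analysis}
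Let $l=f\vec l$, $\tau_f=(\vec x:\vec T)U$ and
$\gamma=\{\vec x\mapsto\vec l\}$. A subterm $g\vec m$ of $l$ is \emph{plain} if
its predicate arguments are predicate variables occurring only once in $l$.
Assume that $l$ is plain, and choose distinct size variables $\vec a$ for the
inductive positions of $f$. An \emph{analysis} of $l$ is a finite sequence of
facts obtained as follows.
\begin{description}
\item[(arg)] $l_i:T_i\gamma$ and $l_i:T_i[\vec a]\gamma$.

\item[(open)] Suppose that $c\vec m:T$, where $T=C^a\vec w$ or
$T\approx C^a\vec w$ (possibly $a=\infty$), and
$c:(\vec y:\vec U)C\vec v$ is a fully applied constructor of $C$. Suppose that
$c\vec m$ is plain and has not been opened yet. Let
$\theta=\{\vec y\mapsto\vec m\}$, let $b$ be a new size variable, and let
$U_j^b$ be $U_j$ with each $D\simeq C$ replaced by $D^b$. Add:
\begin{itemize}
\item $b<a$;
\item $m_j:U_j^b\theta$ for $j\in\Acc(c)$, and also $m_j:U_j\theta$ if moreover
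the class of $C$ has sign $+$ in $U_j$;
\item $w_k\sim v_k\theta$ for all $k$, and $w_k\approx v_k\theta$ for the
predicate arguments of $C$.
\end{itemize}

\item[(eq)] The relations $\sim$ and $\approx$ are symmetric and transitive,
and $\approx$ implies $\sim$.

\item[(inj)] From $g\vec t\sim g\vec u$, with $g$ constant and fully applied,
infer $t_j\sim u_j$. From $C^a\vec t\approx C^{a'}\vec u$, with $C$ fully
applied, infer $t_j\sim u_j$, and also $t_j\approx u_j$ if the type of the
$j$-th argument of $C$ is a flat kind. From $(U\A V)\approx(U'\A V')$, where
none of the four terms is a kind, infer $U\approx U'$ and $V\approx V'$.
\end{description}
A substitution is \emph{forced} if it is a composition of substitutions
$\{x\mapsto u\}$ with $x\in\FV(l)$ such that either $x\approx u$ is a fact and
$u$ is saturated, or $x\sim u$ is a fact and $x,u$ are objects.
\end{definition}

\begin{definition}[Well-formed rules]\label{wf}
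Let $l\to r$ be a rule, with an analysis of $l$ and a forced substitution
$\rho$. The relation $\thc$ is defined by the rules of Figure \ref{typing}
other than (symb), and by the rules below. Environments $\Delta$ declare
neither variables of $l$ nor annotated symbols, size variables are those of the
analysis, $\tau_g=(\vec y:\vec U)V$ and $\theta=\{\vec y\mapsto\vec m\}$.
\begin{description}
\item[(pat)] If $m:T$ is a fact and $\thc T\rho:s$, then $\thc m:T\rho$.
\item[(old)] If $\thc\tau_g:s$, and $g$ is constant or $g<f$, then
$\thc g:\tau_g$. If $\thc\tau_C:s$, then $\thc C^a:\tau_C$.
\item[(sub)] If $\Delta\thc t:C^a\vec w$, and $a<a'$ or $a'=\infty$, then
$\Delta\thc t:C^{a'}\vec w$.
\item[(rec)] If $g\simeq f$ is a defined object symbol,
$(f,\vec a)>(g,\vec b)$ and $\thc\tau_g:s$, then
$\thc g:(\vec y:\vec U[\vec b])V$.
\item[(call)] If $g\simeq f$ is defined, $\Delta\thc\tau_g:s$ and
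$\Delta\thc m_j:U_j[\vec b]\theta$ for all $j$, then
$\Delta\thc g\vec m:V\theta$, provided that $(f,\vec a)>(g,\vec b)$, or that
$f\in\cF_1$ and $g\vec m$ is a subterm of $r$ with
$\FV(\vec m)\subseteq\FV(l)$.
\end{description}
Here, size variables are ordered by the transitive closure of the facts $b<a$.
The rule is \emph{well-formed} if, for some analysis and some $\rho$, $r$ is
the erasure of a term $\hat r$ such that $\thc\hat r:U\gamma\rho$. It is
moreover \emph{small} if $r$ is saturated, the symbols visible in $r$ are
$\le f$, and each variable visible in $\hat r$ is a predicate argument $l_i$.
\end{definition}

Smallness corresponds to the restriction of strong elimination to small
inductive types, which is needed in CIC \cite{Coq86} and has a counterpart in
\cite{MSCS,FI}. Note that it forbids visible annotated symbols.

\begin{definition}[Admissibility]\label{adm}
The set $\cR$ is \emph{admissible} if the data above can be chosen so that:
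\begin{itemize}
\item[(A1)] Each rule of $\cR$ is an instance $l\pi\to r\pi$ of a well-formed
rule $l\to r$. We fix one, and call it its \emph{generalization}.
\item[(A2)] The generalizations of the rules of predicate symbols are small.
\item[(A3)] For each defined predicate symbol $F$, either the rules of $F$ have
no critical pair with any rule, or the predicate arguments in each rule of $F$
are variables occurring only once in its left-hand side.
\end{itemize}
\end{definition}

Thus a left-hand side may be non-linear, and may match on types as long as the
typing of the right-hand side does not rely on that match.

\section{Reducibility candidates and interpretation schema}

A term is \emph{neutral} unless it is an abstraction, a symbol with fewer
arguments than its arity, or a constructor with exactly as many. If $t$ is
neutral, then $t\,u$ is neutral and is not a redex. A \emph{candidate} is a set
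$R\subseteq\SN$ that is closed under $\to$ and contains each neutral term all
of whose one-step reducts are in $R$. The set $\SN$ is a candidate, and every
candidate contains the variables.

\emph{Skeletons} are given by $\kappa::=\mathsf{o}\mid k$ and
$k::=\st\mid\kappa\to k$. Let $\sk(\st)=\st$,
$\sk((x:U)K)=\sk(U)\to\sk(K)$, and $\sk(T)=\mathsf{o}$ if $T$ is not a kind.

\begin{definition}[Values]
We define disjoint sets $D_\kappa$, elements $\top\in D_\kappa$, and preorders
$\preceq$ on the sets $D_k$.
\begin{itemize}
\item $D_{\mathsf{o}}=\{\no\}$. We read $\no$ as ``no value''.
\item $D_\st$ is the set of pairs $(R,g)$ of a candidate $R$ and a \emph{tag}
$g\subseteq\cT$. We let $\top=(\SN,\emptyset)$, and $(R,g)\preceq(R',g')$ iff
$R\subseteq R'$.
\item $D_{\kappa\to k}$ is the set of partial functions $a$ from
$\cT\times D_\kappa$ to $D_k$ such that, if $a(t,b)$ is defined and $t\to t'$,
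then $a(t',b)=a(t,b)$. Here $\top$ is the total function with constant value
$\top$, and $\preceq$ compares pointwise the functions having the same domain.
\end{itemize}
A \emph{semantic type} $A$, with \emph{extension} $|A|$, is of one of two
forms. A \emph{small} type is a pair $(R,g)\in D_\st$; it has skeleton
$\mathsf{o}$ and extension $R\times\{\no\}$. A \emph{large} type of skeleton
$k$ is a set $R\times V$, where $R$ is a candidate and $V\subseteq D_k$
contains $\top$ and is upward closed; it is its own extension. On large types
of the same skeleton, $\preceq$ is inclusion.

A \emph{value} is a member of some $D_\kappa$ or a large type. An
\emph{element} is a pair of a term and a value. The element $(t,a)$
\emph{inhabits} $A$ if $(t,a)\in|A|$ or $(t,\no)\in|A|$.
\end{definition}

If $K$ is flat, then $D_{\sk(K)}$ has cardinality $2^{|\cT|}$. We can therefore
fix an injection $\Tag$ from the finite sequences of values of such skeletons
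to the subsets of $\cT$. This is the only place where flatness is used.

For values, let $a\sq a'$ iff $a=\no$ or $a=a'$. For elements, let
$(t,a)\sq(t',a')$ iff $t\to^*t'$ and $a\sq a'$. If $e$ inhabits $A$ and
$e\sq e'$, then $e'$ inhabits $A$. The application $a\cdot(u,b)$ is $a(u,\no)$
if $a\in D_{\mathsf{o}\to k}$, and $a(u,b)$ if $a\in D_{k'\to k}$. It is $\no$
when this is undefined, and for all other $a$. It is $\sq$-monotone in both
arguments.

Let $A$ be a semantic type of skeleton $\kappa$. Let $B$ map $|A|$ to semantic
types of one skeleton $\kappa'$, with $B(u,b)=B(u',b)$ whenever $u\to u'$.
Write $|B(e)|=R_e\times V_e$, and let
\[R=\{t\mid t\,u\in R_{(u,b)}\text{ for all }(u,b)\in|A|\}.\]
If $\kappa'=\mathsf{o}$, we let $\Pi(A,B)=(R,g)$, where $g=\Tag(A,B)$ if $A$ is
small and $g=\emptyset$ otherwise. If $\kappa'\neq\mathsf{o}$, we let
\[\Pi(A,B)=R\times\{a\in D_{\kappa\to\kappa'}\mid a(e)\in V_e
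\text{ for all }e\in|A|\}.\]

\begin{lemma}
$\Pi(A,B)$ is a semantic type.
\end{lemma}
\begin{proof}
If $t\in R$, then $t\,x\in R_{(x,\top)}$, so $t\in\SN$. Closure under $\to$ is
clear. Let $t$ be neutral with all its reducts in $R$, and let $(u,b)\in|A|$.
The reducts of the neutral term $t\,u$ have the form $t'u$ or $t\,u'$, and
$R_{(u',b)}=R_{(u,b)}$. So $t\,u\in R_{(u,b)}$ by induction on $u\in\SN$. The
conditions on the second component are inherited pointwise from the sets $V_e$.
\end{proof}

A \emph{call} of $f:(\vec x:\vec T)U$ is a tuple $f\vec e$ with
$e_i\in\SN\times D_{\sk(T_i)}$. We write $\vec t$ for the terms of $\vec e$,
and $f\vec e\to f\vec e\,'$ when one of them is reduced.

An \emph{interpretation} gives each symbol $f$ a value
$I_f\in D_{\sk(\tau_f)}\cup\{\no\}$. It also gives each defined predicate
symbol $F:(\vec x:\vec T)U$ a function $J_F$ from its calls to
$D_{\sk(U)}\cup\{\no\}$. We extend $J_F$ to all tuples of elements: the values
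of object arguments are forgotten, and the result is $\no$ if this does not
yield a call. We require that $J_F(\vec e)\sq J_F(\vec e\,')$ if
$F\vec e\to F\vec e\,'$, and that $I_F\cdot e_1\cdots e_n\sq J_F(\vec e)$.

A \emph{valuation} $\nu$ maps each variable to an element whose value lies in
some $D_\kappa$ and is $\no$ for object variables. It acts on terms as a
substitution, written $t\nu$. The valuation $\id$ maps $x$ to $(x,\no)$.

\begin{definition}[Interpretation schema]
We define $\I{t}_\nu$, and $\el{t}_\nu=(t\nu,\I{t}_\nu)$, by induction on $t$.
\begin{itemize}
\item $\I{\st}_\nu=\SN\times D_\st$, $\I{\Box}_\nu=\no$, and $\I{x}_\nu$ is the
value of $\nu(x)$.
\item $\I{F\vec t}_\nu=J_F(\el{\vec t}_\nu)$ if $F$ is a defined predicate
symbol of arity $|\vec t|$.
\item In the other cases, $\I{f}_\nu=I_f$ and
$\I{t\,u}_\nu=\I{t}_\nu\cdot\el{u}_\nu$.
\item Suppose that $A=\I{U}_\nu$ is a semantic type, of skeleton $\kappa$, and
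that it is small iff $x$ is an object variable. For $e\in|A|$, let
$B(e)=\I{V}_{\nu[x\mapsto e]}$. Then $\I{(x:U)V}_\nu=\Pi(A,B)$ if $B$ is as
above, and $\I{[x:U]V}_\nu=B$ if, for some $k$, all the $B(e)$ lie in $D_k$ and
$B\in D_{\kappa\to k}$. In all remaining cases, the value is $\no$.
\end{itemize}
\end{definition}

By the requirement on $I_F$, we always have
\begin{equation}\label{app}
\I{t}_\nu\cdot\el{u}_\nu\sq\I{t\,u}_\nu .
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item Objects have value $\no$. Apart from the terms $x\nu$ for $x\in\FV(t)$,
$\I{t}_\nu$ depends only on the interpretation of the variables and symbols
visible in $t$. If $t$ is saturated, it does not depend on $I_F$ for $F$
defined.
\item If $\I{T}_\nu$ is a semantic type, then its skeleton is $\sk(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the term. For abstractions, note that extensions are not empty.
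For (2), note that only $\st$ and products can denote large types.
\end{proof}

\begin{lemma}[Substitution]\label{subst}
\begin{enumerate}
\item If $\mu(x)\sq\el{x\pi}_\nu$ for all $x\in\FV(t)$, then
$\el{t}_\mu\sq\el{t\pi}_\nu$.
\item The same holds with $=$ in place of $\sq$, provided that no $x\pi$ is a
defined predicate symbol with fewer arguments than its arity.
\item $\I{t}_\nu$ is $\sq$-monotone in the functions $J_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $t\mu\to^*t\pi\nu$. For the values, we use induction on $t$ and may
assume $\I{t}_\mu\neq\no$. For a full application of a defined predicate
symbol, use the monotonicity of $J_F$. For another application $t=u\,v$, we have
$\I{u}_\mu\cdot\el{v}_\mu\sq\I{u\pi}_\nu\cdot\el{v\pi}_\nu\sq\I{t\pi}_\nu$ by
(\ref{app}). For a binder on a fresh variable $x$, neither $A$ nor any $B(e)$
is $\no$. So they are the same on both sides, by the induction hypothesis for
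$\mu,\nu$ and for $\mu[x\mapsto e],\nu[x\mapsto e]$.

The same induction proves (2), since then $\pi$ creates no new full application
of a defined predicate symbol. It also proves (3).
\end{proof}

We call \emph{stability} the case of (1) where $\pi$ is the identity: a value
other than $\no$ does not change when the terms of the valuation are reduced,
or when more variables receive a value. In particular, a family $B$ that is
nowhere $\no$ is automatically invariant under reduction.

For a constant predicate symbol $C$, we say that $I_C$ is \emph{regular} if it
is the curried form of a function defined exactly on the calls of $C$, and
$\preceq$-monotone in the values of the arguments in $\Mon(C)$. Let $\preceq^+$
be $\preceq$ and $\preceq^-$ its converse.

\begin{lemma}[Monotony]\label{mono}
Let $(I',\nu')$ be obtained from $(I,\nu)$ by increasing, for $\preceq$, the
values of the members of $Z$. Assume that $I_C$ is regular for each constant
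predicate symbol $C$ visible in $T$. If $Z$ has sign $\delta$ in $T$ and
$\I{T}^I_\nu\neq\no$, then $\I{T}^I_\nu\preceq^\delta\I{T}^{I'}_{\nu'}$.
\end{lemma}
\begin{proof}
We follow the cases of Definition \ref{signs}. Case 1 is Lemma \ref{basic}.

In case 2, let $A,B$ and $A',B'$ be the data of the two products. If
$\delta=+$, then $|A'|\subseteq|A|$ and $B(e)\preceq B'(e)$ on $|A'|$. Thus
$\Pi(A',B')$ exists and $\Pi(A,B)\preceq\Pi(A',B')$. If $\delta=-$, then
$|A|\subseteq|A'|$ and $B'(e)\preceq B(e)$ on $|A|$. Moreover, either $A=A'$ or
$B'$ is constant. So $B'(e)$ is a semantic type for all $e\in|A'|$, and
$\Pi(A',B')\preceq\Pi(A,B)$.

In case 3, the two functions have the same domain and are compared pointwise.
In case 4, change the arguments one at a time, using regularity, and then
change the value of the head.
\end{proof}

\section{Interpretation of predicate symbols}

We interpret the classes of predicate symbols by induction on the precedence.
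Until the end of this construction, $I_F=\no$ for every defined $F$, and the
symbols not yet treated are interpreted by $\no$. By (C1), (A2), saturation and
Lemma \ref{basic}, no value used in Definitions \ref{stages} and \ref{unfold}
depends on these provisional choices.

\begin{definition}[Constant predicate symbols]\label{stages}
For the symbols $C$ of a class, we define $I_C^\alpha$ by induction on the
ordinal $\alpha$, and write $\I{\cdot}^\alpha$ for the corresponding
interpretation. Given a call $C\vec e$, let $R^\alpha(C\vec e)$ be the set of
$t\in\SN$ with the following property. Whenever $t\to^*c\vec u$, where
$c:(\vec y:\vec U)C\vec v$ is a fully applied constructor of $C$, there are
$\beta<\alpha$ and a valuation $\eta$ with $\vec y\eta=\vec u$ such that:
\begin{itemize}
\item for $j\in\Acc(c)$, $\I{U_j}^\beta_\eta$ is a semantic type inhabited by
$\eta(y_j)$;
\item each $v_k\eta$ is in $\SN$ and has the same normal form as the term of
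$e_k$;
\item for each predicate argument, $\I{v_k}_\eta$ is the value of $e_k$.
\end{itemize}
Then $I_C^\alpha$ is the curried form of
$\vec e\mapsto(R^\alpha(C\vec e),\Tag(\vec d))$, where $\vec d$ lists the
values of the arguments of flat kind.
\end{definition}

The predicate arguments of $c$ are thus interpreted by witnesses, which are
constrained by the indices but need not be determined by them. This is why (I6)
is not needed.

\begin{lemma}
Each $R^\alpha(C\vec e)$ is a candidate, each $I_C^\alpha$ is regular, and
$I_C^\beta\preceq I_C^\alpha$ for $\beta\le\alpha$.
\end{lemma}
\begin{proof}
Closure under reduction and the last claim are immediate. A neutral term is not
of the form $c\vec u$, so it reaches such a term only through one of its
reducts. Hence $R^\alpha(C\vec e)$ is a candidate. It depends on the terms of
$\vec e$ only through their normal forms, so $I_C^\alpha\in D_{\sk(\tau_C)}$.

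We prove monotony by induction on $\alpha$. Increase the value of $e_i$, where
$i\in\Mon(C)$. Given $c$, $\beta$ and $\eta$ as in the definition, increase the
value of the variable $v_i$ in $\eta$ in the same way. The conditions on
$\vec v$ still hold by (C2). The types $\I{U_j}^\beta_\eta$ grow, by (C2) and
Lemma \ref{mono}. So they are still inhabited by $\eta(y_j)$; when $y_j$ is
$v_i$, this uses the upward closure of large types.
\end{proof}

An increasing sequence of subsets of a set is eventually constant. We let $I_C$
be the eventual value of $I_C^\alpha$, and $\Omega$ an ordinal from which these
sequences are constant for all $C$.

We turn to defined symbols. Let $f\vec e$ be a call such that $f\vec t$ is an
instance of the left-hand side of a rule of $\cR$. Let $l\to r$ be the
generalization of this rule, and write $f\vec t=l\sigma$. Let $\nu_0$ map each
predicate argument $l_i$ to $e_i$, each other variable $x$ of $l$ to
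$(x\sigma,\no)$, and agree with $\id$ elsewhere. We call $(r,\nu_0)$ a
\emph{head unfolding} of $f\vec e$. An \emph{unfolding} of $f\vec e$ is a head
unfolding of some $f\vec e\,'$ with $f\vec e\to^*f\vec e\,'$.

\begin{definition}[Defined predicate symbols]\label{unfold}
Let $J$ be a family of functions $J_F$ for the defined predicate symbols of a
class, and let $F\vec e$ be a call of such a symbol $F:(\vec x:\vec T)U$. We
let $\Phi(J)_F(\vec e)$ be the value $a\in D_{\sk(U)}$ such that:
\begin{itemize}
\item $\I{r}^J_{\nu_0}=a$ for every unfolding $(r,\nu_0)$ of $F\vec e$;
\item $a=\top$ if $F\vec t^{\,*}$ is in normal form.
\end{itemize}
If there is no such value, $\Phi(J)_F(\vec e)=\no$.
\end{definition}

There is at most one such $a$, since $F\vec t^{\,*}$ is either normal or
provides an unfolding. A reduct of a call has no more unfoldings and has the
same $\vec t^{\,*}$, so $\Phi(J)_F$ is $\sq$-monotone along reduction. The
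families with this property form a chain-complete poset for the pointwise
ordering $\sq$, and $\Phi$ is monotone by Lemma \ref{subst}(3). We take for $J$
its least fixpoint.

Once all the classes are treated, we set
$I_F=\I{[\vec x:\vec T]F\vec x}_\id$ for each defined predicate symbol $F$.
This term is saturated, so the definition is not circular. By construction,
$I_F\cdot e_1\cdots e_n\sq J_F(\vec e)$. The interpretation is now fixed.

The next lemma has no typing hypothesis. This is what will allow us to prove
normalization before subject reduction.

\begin{lemma}[Invariance]\label{inv}
If $t\to t'$, then $\I{t}_\nu\sq\I{t'}_\nu$.
\end{lemma}
\begin{proof}
By induction on $t$, assuming $\I{t}_\nu\neq\no$.

If $t=([x:U]v)u$ is contracted, then $\I{t}_\nu=\I{v}_{\nu[x\mapsto e]}$ for
some $e\sq\el{u}_\nu$, and Lemma \ref{subst} applies.

If a rule with generalization $l\to r$ is applied at the root, write
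$t=l\sigma$ and $t'=r\sigma$. The head of $t$ is a predicate symbol, since
objects have no value. As $J=\Phi(J)$, we have $\I{t}_\nu=\I{r}_{\nu_0}$ for
the corresponding head unfolding. Since $\nu_0(x)\sq\el{x\sigma}_\nu$ for all
$x\in\FV(l)$, Lemma \ref{subst} applies again.

A step inside a full application $F\vec t$ takes place in an argument, and we
use the monotonicity of $J_F$. For a step inside another application, we use
(\ref{app}). A step under a binder leaves $A$ and $B$ unchanged, by the
induction hypothesis.
\end{proof}

\section{Strong normalization}

We write $\nu\models t:T$ if $\I{T}_\nu$ is a semantic type inhabited by
$\el{t}_\nu$, or if $T=\Box$, $t\nu\in\SN$ and $\I{t}_\nu$ is a large type.
Thus $\nu\models T:s$ means that $T\nu\in\SN$ and that $\I{T}_\nu$ is a
semantic type, small iff $s=\st$. We write $\nu\models\Gamma$ if
$\nu\models x:T$ for all $x:T$ in $\Gamma$. A judgment $\Gamma\vdash t:T$ is
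\emph{true} if $\nu\models\Gamma$ implies $\nu\models t:T$.

\begin{lemma}\label{sound}
The rules of Figure \ref{typing} other than (symb) preserve truth. This still
holds if we only consider the valuations that take prescribed elements on some
variables that environments do not declare.
\end{lemma}
\begin{proof}
The cases (ax), (var) and (weak) are immediate. In the other cases, we only
modify valuations on declared variables.

(prod) By the premises, $A=\I{U}_\nu$ is a semantic type, small iff $x$ is an
object variable, and each $B(e)$ is a semantic type, small iff $s=\st$. The
$B(e)$ all have skeleton $\sk(V)$, so $\Pi(A,B)$ exists. Taking $e=(x,\top)$
with $x$ fresh shows that $((x:U)V)\nu\in\SN$.

(abs) By the second premise, the product denotes some $\Pi(A,B)$ and
$U\nu\in\SN$. By the first, $\el{v}_{\nu[x\mapsto e]}$ inhabits $B(e)$ for all
$e=(u,b)\in|A|$. Let $w$ be the body of $([x:U]v)\nu$. Taking $e=(x,\top)$
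gives $w\in\SN$. The neutral term $([x:U\nu]w)u$ is then in $R_e$, by induction
on the reductions of $U\nu$, $w$ and $u$, since each contractum met is a reduct
of $w\{x\mapsto u\}\in R_e$. If the product is large, the value of the
abstraction maps each $e\in|A|$ into $V_e$, as required.

(app) There is $e\in|A|$ with term $u\nu$ such that $e\sq\el{u}_\nu$. By the
definition of $\Pi$ and (\ref{app}), $\el{t\,u}_\nu$ inhabits $B(e)$. By Lemma
\ref{subst}, $B(e)=\I{V\{x\mapsto u\}}_\nu$.

(conv) We have $\I{T'}_\nu\neq\no$. By Lemma \ref{inv}, $T'$ does not reduce to
$\Box$, so $T\neq\Box$ and $\I{T}_\nu\neq\no$. By the same lemma, $T$ and $T'$
both have the value of their common reduct.
\end{proof}

Let $f\vec e$ be a call of $f:(\vec x:\vec T)U$, and let
$\eta=\id[\vec x\mapsto\vec e]$. The call is \emph{valid} if all the
$\I{T_i}_\eta$ and its \emph{output type} $\I{U}_\eta$ are semantic types, and
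$e_i\in|\I{T_i}_\eta|$ for all $i$. It is \emph{computable} if moreover
$\el{f\vec x}_\eta$ inhabits $\I{U}_\eta$. A symbol is \emph{computable} if all
its valid calls are. By stability, a reduct of a valid call is valid, with the
same types.

\begin{lemma}\label{symbols}
\begin{enumerate}
\item If $f$ is computable and $\I{\tau_f}_\nu$ is a semantic type, then
$\nu\models f:\tau_f$.
\item Let $f\vec e$ be a valid call whose output type has extension
$R\times V$. If all the one-step reducts of $f\vec t$ are in $R$, then so is
$f\vec t$.
\item Constant symbols are computable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Unfolding the products, an element $(t,a)$ with $a\in D_{\sk(\tau_f)}$
inhabits $\I{\tau_f}_\nu$ iff, for each valid call $f\vec e$, the element
$(t\,\vec t,\ a\cdot e_1\cdots e_n)$ inhabits the output type. For $(f,I_f)$,
this is the hypothesis, unless $f$ is a defined predicate symbol. In that case,
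$J_f$ has a value on all valid calls. So the abstraction defining $I_f$ has a
value, which agrees with $J_f$ on them.

(2) If $f$ is not a constructor, then $f\vec t$ is neutral. Otherwise, $R$ has
the form $R^\Omega(C\vec e\,')=R^{\Omega+1}(C\vec e\,')$. The condition of
Definition \ref{stages} holds for the proper reducts of $f\vec t$ by
hypothesis. It holds for $f\vec t$ itself with $\beta=\Omega$ and the valuation
$\eta$ of the call.

(3) A constant symbol is reduced only in its arguments, so $f\vec t\in R$ by
(2) and induction on $\vec t\in\SN$. If $f$ is a predicate symbol, then
$V=D_\st$ and $I_f$ is defined on all calls.
\end{proof}

For first-order symbols, we use the classical decomposition into cap and aliens
\cite{JO}.

\begin{lemma}\label{fo}
If $f\in\cF_1$ is fully applied to $\vec t\in\SN$, then $f\vec t\in\SN$.
\end{lemma}
\begin{proof}
The \emph{aliens} of a full application $g\vec u$ with $g\in\cF_1$ are the
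multiset of the aliens of $\vec u$. Any other term is its own alien. The
\emph{cap} of a term is obtained by replacing all its aliens by one and the
same variable. Consider a term whose aliens are in $\SN$. A step inside an
alien replaces it by subterms of one of its reducts. Any other step uses a rule
of a symbol of $\cF_1$. It rewrites the cap and, as the rule is
non-duplicating, leaves a sub-multiset of the aliens. The union of $\to$ and of
the strict superterm relation $\rhd$ is well-founded on $\SN$. Hence the pair
(aliens, cap) decreases in a well-founded lexicographic ordering.
\end{proof}

We now define a well-founded ordering $\gg$ on the valid calls of the defined
symbols of a class. In $\cF_1$, let $f\vec e\gg g\vec e\,'$ iff
$f\vec t\,(\to\cup\rhd)^+\,g\vec t\,'$. This is well-founded by Lemma \ref{fo}.
Outside $\cF_1$, the \emph{rank} of an inductive argument $e_i$, of type
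$C\vec v$, is the least $\alpha$ such that $e_i$ inhabits
$I_C^\alpha\cdot\el{\vec v}_\eta$. We let $\gg$ be generated by the reduction
of calls and by the comparison of ranks according to the statuses. Reduction of
calls terminates and does not increase ranks, so this is well-founded too. In
both cases, $\gg$ contains the reduction of calls.

\begin{lemma}[Correctness of analyses]\label{facts}
Let $(r,\nu_0)$ be a head unfolding of a valid call $f\vec e$, coming from the
generalization $l\to r$. One can assign ordinals to the size variables of its
analysis, each $a_i$ receiving the rank of $e_i$, and find a valuation $\nu$
such that:
\begin{enumerate}
\item on $\FV(l)$, $\nu$ has the same terms as $\nu_0$ and
$\nu_0(x)\sq\nu(x)$; moreover, $\nu(C^a)=(C,I_C^a)$;
\item $\nu\models m:T$ for each fact $m:T$, and the facts $b<a$ hold with
$\infty$ read as $\Omega$;
\item if $\rho$ is forced and neither $\I{T}_\nu$ nor $\I{T\rho}_\nu$ is $\no$,
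then they are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $t\sim u$ holds if $t\nu$ and $u\nu$ are in $\SN$ and have the same
normal form, and that $t\approx u$ holds if moreover
$\I{t}_\nu=\I{u}_\nu\neq\no$. Start from $\nu_0$, and give each $C^a$ the term
$C$, and the value $I_C^a$ as soon as $a$ has an ordinal. We go through the
analysis and make each fact hold. We only give values to variables that had
none, so earlier facts are preserved by stability.

(arg) We have $e_i\sq\el{l_i}_\nu$ for all $i$. So these facts follow from the
validity of the call, the definition of ranks and Lemma \ref{subst}.

(open) The premise says that $c\vec m\nu\in R^a(C\vec e\,')$, where
$C\vec e\,'$ is the call given by $\el{\vec w}_\nu$. Definition \ref{stages}
provides $\beta<a$ and $\eta$. Assign $\beta$ to $b$, and give each predicate
argument $m_j$ the value of $\eta(y_j)$. These variables had no value, since
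they occur once in $l$ and $c\vec m$ had not been opened. Now
$\eta(y_j)\sq\el{m_j}_\nu$ for all $j$, with the same terms. By Lemma
\ref{subst}, the three conditions of Definition \ref{stages} give the facts
$m_j:U_j^b\theta$ and the equations. If the class of $C$ has sign $+$ in $U_j$,
then $\I{U_j}^\beta_\eta\preceq\I{U_j}_\eta$ by Lemma \ref{mono}, which gives
$m_j:U_j\theta$.

(eq) is clear. For (inj), normalization preserves a constant head and a
product, which gives the conditions on terms. The conditions on values follow
from the injectivity of $\Tag$. In the case of arrows, note that $B$ is
constant on a non-empty set.

It remains to prove (3). All the terms of $\nu$ are in $\SN$; let $\nu^*$ be
obtained by normalizing them. Let $\{x\mapsto u\}$ be a factor of $\rho$. Then
$u\nu^*\to^*x\nu^*$, since $u\nu^*$ is a reduct of $u\nu$, whose normal form is
$x\nu^*$. Also $\I{u}_{\nu^*}=\I{x}_{\nu^*}$, by stability if $x\approx u$, and
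because both are $\no$ if $x$ and $u$ are objects. So, for any term $S$, Lemma
\ref{subst}(2) and stability give
\[
\I{S\{x\mapsto u\}}_{\nu^*}=\I{S}_{\nu^*[x\mapsto\el{u}_{\nu^*}]}
\sq\I{S}_{\nu^*}.
\]
Hence $\I{T\rho}_\nu\sq\I{T\rho}_{\nu^*}\sq\I{T}_{\nu^*}$. Since also
$\I{T}_\nu\sq\I{T}_{\nu^*}$, the claim follows.
\end{proof}

\begin{lemma}[Right-hand sides]\label{rhs}
Let $f\vec e$ be a valid call. Assume that the symbols $g<f$ are computable,
and so are the valid calls below $f\vec e$ for $\gg$. Then, for each head
unfolding $(r,\nu_0)$, the element $\el{r}_{\nu_0}$ inhabits the output type of
$f\vec e$.
\end{lemma}
\begin{proof}
Take $\nu$ from Lemma \ref{facts}. We prove that every judgment of $\thc$ is
true for the valuations $\mu$ that agree with $\nu$ on $\FV(l)$ and on
annotated symbols. By Lemma \ref{sound}, only the new rules remain.

(pat) follows from Lemma \ref{facts}(2) and (3), since $T\rho$ has a value by
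the premise.

(old) follows from Lemma \ref{symbols}. For $C^a$, note that $I_C^a$, like
$I_C$, is defined on all calls.

(sub) follows from $I_C^a\preceq I_C^{a'}$.

(rec) By the premise, $\tau_g$ denotes a semantic type. Whenever $U_j$ denotes
a semantic type, $U_j[\vec b]$ denotes a smaller one. So
$(\vec y:\vec U[\vec b])V$ denotes a semantic type. Moreover, elements
$\vec e\,'$ chosen successively in the types $\vec U[\vec b]$ form a valid call
$g\vec e\,'$ whose ranks are at most $\vec b$. Thus $f\vec e\gg g\vec e\,'$,
and this call is computable. The conclusion follows from the definition of
$\Pi$.

(call) By the premises and Lemma \ref{subst}, we can choose successively
elements $e'_j$ in the types $U_j[\vec b]$, with term $m_j\mu$ and
$e'_j\sq\el{m_j}_\mu$. As before, $g\vec e\,'$ is valid. It is below $f\vec e$,
either because of its ranks or, in $\cF_1$, because $g\vec m\mu$ is a subterm
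of the reduct $r\nu_0$ of $f\vec t$. So it is computable, and Lemma \ref{subst}
gives $\mu\models g\vec m:V\theta$.

Therefore $\nu\models\hat r:U\gamma\rho$. The output type of $f\vec e$ is
$\I{U\gamma}_\nu$ by Lemma \ref{subst}, hence $\I{U\gamma\rho}_\nu$ by Lemma
\ref{facts}(3). Since $\hat r\nu=r\nu_0$, we are done if $f$ is an object
symbol. Otherwise, by smallness, the only variables visible in $\hat r$ are
predicate arguments $l_i$, on which $\nu$ and $\nu_0$ agree. By Lemma
\ref{basic}, $\I{\hat r}_\nu$ is unchanged if we replace $\nu$ by $\nu_0$
extended with $C^a\mapsto(C,I_C)$. By Lemma \ref{subst}, it is then equal to
$\I{r}_{\nu_0}$.
\end{proof}

For a predicate symbol, we still have to show that the different ways of
unfolding a call give the same value.

\begin{lemma}[Coherence]\label{coherence}
Let $F\vec e$ be a call of a defined predicate symbol $F:(\vec x:\vec T)U$ with
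$F\vec t\in\SN$. Assume that $\I{r}_{\nu_0}\in D_{\sk(U)}$ for each of its
unfoldings $(r,\nu_0)$. Then $J_F(\vec e)$ is equal to all these values, and is
$\top$ if there is no unfolding.
\end{lemma}
\begin{proof}
If there is no unfolding, then $F\vec t^{\,*}$ is normal and
$J_F(\vec e)=\top$. Otherwise, since $J=\Phi(J)$, we must show that all the
unfoldings have the same value, and that this value is $\top$ if
$F\vec t^{\,*}$ is normal. Let $F\vec e^{\,*}$ be the call obtained by
normalizing $\vec t$. We follow the two cases of (A3).

Assume that the rules of $F$ have no critical pair. Let $(r,\nu_0)$ be an
unfolding. It comes from a rule of $\cR$ with left-hand side $F\vec p$ such
that $\vec t\to^*\vec p\sigma$. The terms $\vec p\sigma^*$ are normal, since a
redex in them would give a critical pair. So $\vec t^{\,*}=\vec p\sigma^*$, and
$F\vec t^{\,*}$ is not normal. The same rule gives a head unfolding
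$(r,\nu_1)$ of $F\vec e^{\,*}$, and $\I{r}_{\nu_0}=\I{r}_{\nu_1}$ by stability.
As only one rule applies at the root of $F\vec t^{\,*}$, this value does not
depend on the unfolding.

Assume now that the rules of $F$ are linear in their predicate arguments. Let
$w$ be $F\vec t$ with each predicate argument $t_i$ replaced by a fresh
predicate variable $X_i$, and let $\mu$ be $\id$ updated with
$X_i\mapsto e_i^*$. Since $F\vec t$ is an instance of $w$, we have $w\in\SN$.
So $w$ has a unique normal form $w^*$.

Let $(r,\nu_0)$ be a head unfolding of a reduct $F\vec e\,'$ of $F\vec e$.
Reducing the object arguments of $w$ to those of $\vec e\,'$ gives a term $w'$.
By linearity, the rule that applies to $F\vec t\,'$ also applies to $w'$. The
result is $r\sigma'$, where $l_i\sigma'=X_i$ for the predicate arguments and
$x\sigma'=x\nu_0$ for the other variables of $l$. In both cases
$\nu_0(x)\sq\el{x\sigma'}_\mu$. Since $w\to^*r\sigma'$, we have
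$r\sigma'\to^*w^*$. Lemmas \ref{subst} and \ref{inv} give
\[
\I{r}_{\nu_0}\sq\I{r\sigma'}_\mu\sq\I{w^*}_\mu .
\]
So every unfolding has the value $\I{w^*}_\mu$.

Finally, suppose that $F\vec t^{\,*}$ is normal. The term obtained by
normalizing the arguments of $w$ has $F\vec t^{\,*}$ as an instance, so it is
normal and equal to $w^*$. Then $\I{w^*}_\mu=J_F(\vec e^{\,*})=\top$, since
$F\vec e^{\,*}$ has no unfolding.
\end{proof}

\begin{lemma}[Computability]\label{comp}
Every symbol is computable.
\end{lemma}
\begin{proof}
Constant symbols are covered by Lemma \ref{symbols}. For defined symbols, we
use induction on the precedence, then on valid calls ordered by $\gg$. Let
$f\vec e$ be valid, with an output type of extension $R\times V$.

A reduct of $f\vec t$ in an argument is in $R$ by the induction hypothesis, and
a reduct at the root is in $R$ by Lemma \ref{rhs}. So $f\vec t\in R$ by Lemma
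\ref{symbols}(2). This settles the case of object symbols.

If $f$ is a predicate symbol, Lemma \ref{rhs} also applies to every reduct of
$f\vec e$. So all the unfoldings of $f\vec e$ have their value in $V$. Since
$f\vec t\in\SN$ and $\top\in V$, Lemma \ref{coherence} gives
$J_f(\vec e)\in V$.
\end{proof}

\begin{theorem}[Strong normalization]\label{main}
If $\cR$ is admissible and $\beta\cup\cR$ is locally confluent, then
$\beta\cup\cR$ is strongly normalizing and confluent on typable terms, and it
preserves typing.
\end{theorem}
\begin{proof}
By Lemmas \ref{sound}, \ref{symbols}(1) and \ref{comp}, every derivable
judgment is true. Let $\Gamma\vdash t:T$, and let $\nu$ be $\id$ updated so as
to map each $x:U$ of $\Gamma$ to $(x,\top)$, with $\top\in D_{\sk(U)}$. Since
$U:s_x$ is derivable in the preceding part of $\Gamma$, we get
$\nu\models\Gamma$ by induction on $\Gamma$. Hence $t=t\nu\in\SN$. Confluence
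from $t$ follows from Newman's lemma.

We now prove subject reduction. Weakening, substitution, correctness of types
and inversion are proved as for Pure Type Systems, without confluence
\cite{Bar,MSCS}. Inversion determines a type up to a chain of joinable terms,
each typable or equal to $\Box$. These terms are now known to be in $\SN$, so
the two ends of the chain are joinable. As joinable products have joinable
components, the usual induction on derivations handles $\beta$-steps and steps
below the root. In the same way, inversion gives the following: if
$g:(\vec y:\vec U)V$ is fully applied and $\Gamma\vdash g\vec u:T$, then
$\Gamma\vdash u_j:U_j\{\vec y\mapsto\vec u\}$ for all $j$, and $T$ is joinable
with the typable term $V\{\vec y\mapsto\vec u\}$.

There remains a rewrite step at the root. Let $\Gamma\vdash l\sigma:T$, where
$l\to r$ is a generalization and the last rule is (symb) or (app), so that $T$
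has a sort. Extend $\sigma$ by $C^a\mapsto C$.

By induction on the analysis, each fact $m:S$ gives
$\Gamma\vdash m\sigma:S\sigma$, and each fact $t\sim u$ or $t\approx u$ gives
joinable terms $t\sigma,u\sigma\in\SN$. Indeed, (arg) and (open) follow from
the inversion property above, and (eq) and (inj) from the uniqueness of normal
forms.

For each factor $\{x\mapsto u\}$ of $\rho$, we thus have
$u\sigma^*\to^*x\sigma^*$. So, for every term $S$, both $S\rho\sigma$ and
$S\sigma$ reduce to $S\sigma^*$. It follows by induction that $\Delta\thc t:S$
implies $\Gamma,\Delta\sigma\vdash t\sigma:S\sigma$: (pat) becomes (conv),
(sub) becomes trivial, and (old), (rec) and (call) become (symb), (weak) and
(app). Hence $\Gamma\vdash r\sigma:U\gamma\rho\sigma$. Since
$U\gamma\rho\sigma\downarrow U\gamma\sigma\downarrow T$, two applications of
(conv) give $\Gamma\vdash r\sigma:T$.
\end{proof}

\section{Application to CIC and to dependent pattern-matching}

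We first recall the canonical recursors of \cite{FI}. Let
$C:(\vec q:\vec Q)(\vec z:\vec V)\st$ be a constant predicate symbol, alone in
its class. Let $c_i:(\vec q:\vec Q)(\vec x:\vec T)C\vec q\vec v$ be constant
constructors whose arguments are all accessible. Assume that each $T_j$ either
does not contain $C$, or has the form $(\vec u:\vec W)C\vec q\vec w$ with no
other occurrence of $C$. The weak recursor is
\begin{gather*}
\mi{rec}:(\vec q:\vec Q)(\vec z:\vec V)(z:C\vec q\vec z)
(P:(\vec z:\vec V)C\vec q\vec z\A\st)(\vec y:\vec U)\,P\vec z z,\\
U_i=(\vec x:\vec T)(\vec x\,':\vec T')\,P\vec v\,(c_i\vec q\vec x),\qquad
\mi{rec}\,\vec q\,\vec z\,(c_i\vec q\,'\vec x)\,P\,\vec y\to
y_i\,\vec x\,\vec t\,'.
\end{gather*}
In the first case, $T_j'=T_j$ and $t_j'=x_j$. In the second,
$T_j'=(\vec u:\vec W)P\vec w(x_j\vec u)$ and
$t_j'=[\vec u:\vec W]\mi{rec}\,\vec q\,\vec w\,(x_j\vec u)\,P\,\vec y$. The
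strong recursor for a kind $K$ has no argument $P$, and each type $P\vec w t$
is replaced by $K\{\vec z\mapsto\vec w,z\mapsto t\}$. We assume that the type
of the recursor is saturated and typable in the given system.

\begin{proposition}
An admissible and locally confluent system remains so when one adds the weak
recursor of $C$, or a strong recursor if the $\vec x$ are object variables for
each $c_i$. No safeness condition on $\vec v$ is required.
\end{proposition}
\begin{proof}
The new rules create no critical pair, which gives local confluence and (A3).
Put $\mi{rec}$ above all other symbols, with $z$ as its only inductive
position. Opening $c_i\vec q\,'\vec x:C^a\vec q\vec z$ equates $\vec q\,'$ with
$\vec q$, and $\vec z$ with $\vec v\{\vec q\mapsto\vec q\,'\}$. Each $v_k$ is
saturated and, being well typed, is an object when $z_k$ is. So
$\rho=\{\vec z\mapsto\vec v,\vec q\,'\mapsto\vec q\}$ is forced.

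By (pat), we obtain in turn $\vec q:\vec Q$, each $x_j:T_j$ and $x_j:T_j^b$,
and the types of $P$ and $\vec y$. The premises are derived as in the given
system, with (pat) for the variables of the rule, (old) for symbols, and $C^b$
in place of the head $C$ for $T_j^b$. Then $x_j\vec u:C^b\vec q\vec w$ with
$b<a$, so (call) gives $t_j':T_j'$. The right-hand side thus has type
$P\vec v(c_i\vec q\vec x)$, as required. The same derivation works for a strong
recursor. There, the variables visible in the right-hand side are among
$\vec q$ and $\vec y$, so the rule is small.
\end{proof}

So the recursors of the system CIC$^-$ of \cite{FI} are accepted without its
safeness requirement. For CIC alone, normalization is due to Werner
\cite{Werner}; the point here is the combination with rewriting. For instance,
with $\mi{refl}:(A:\st)(x:A)\,\mi{JMeq}\,A\,x\,A\,x$, the strong recursor
\[\mi{rec}\;A\,x\,B\,y\,(\mi{refl}\,A'\,x')\,h\to h\]
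is admissible, although $\rho$ identifies $B$ with $A$. So is its non-linear
instance $\mi{rec}\,A\,x\,A\,x\,(\mi{refl}\,A\,x)\,h\to h$.

Let us return to the examples of the introduction. In (\ref{minus}), the only
recursive call decreases the first argument. For (\ref{nary}), define $+$ by
$0+y\to y$ and $(s\,x)+y\to s\,(x+y)$, and declare it as a constructor of
$\mi{nat}$. Opening $x+y$ gives $x,y:\mi{nat}^b$, so the rules of $F$ are
well-formed and small. They are linear, and the two critical pairs join at
$F\,y\,A\,B$ and at $A\A F\,x\,A\,(F\,y\,A\,B)$. For (\ref{gadt}), take
${\times}<\mi{exp}$. Opening $\mi{pair}$ gives $X\approx A\times B$ in the
first rule. In the second, it gives $A\times B\approx A'\times B'$, and then
$A'\approx A$ by (inj). Theorem \ref{main} applies to all these rules together.

\section{Non-strictly positive and inductive-recursive types}

Consider the type $\mi{trm}$ of \cite[Section 8]{FI}. Its recursive
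constructors are $\mi{fun}:\mi{nat}\A\mi{list}\,\mi{trm}\A\mi{trm}$ and
$\mi{mu}:\neg\neg\mi{trm}\A\mi{trm}$, where $\neg T$ abbreviates $T\A\bot$.
Take $\Mon(\mi{list})=\{1\}$. Opening a constructor gives its argument both the
plain and the annotated type. So the rules of the recursor are well-formed,
with the following annotated right-hand sides:
\[
\begin{array}{rcl}
\mi{rec}\,A\,\vec y\,(\mi{fun}\,n\,l)&\to&
y_2\,n\,l\,(\mi{map}\;\mi{trm}^b\,A\,(\mi{rec}\,A\,\vec y)\,l)\\
\mi{rec}\,A\,\vec y\,(\mi{mu}\,f)&\to&
y_3\,f\,[x:\neg A](f\,[z:\mi{trm}^b](x\,(\mi{rec}\,A\,\vec y\,z))).
\end{array}
\]
Predicates can be defined by recursion on this type too. With
$H:(\neg\neg\st\A\st)\A\mi{trm}\A\st$, the rule
\[H\,Y\,(\mi{mu}\,f)\to Y\,[x:\neg\st](f\,[z:\mi{trm}](x\,(H\,Y\,z)))\]
is well-formed. It is small, because the annotation on the type of $z$ lies
inside an object.

Inductive-recursive definitions \cite{Dybjer} need no new condition. Since
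$J_F$ is constructed on untyped calls, a decoding function may come
\emph{before} its domain in the precedence. Take a universe $U:\st$ with
$T:U\A\st$, the constructors $n:U$ and $p:(u:U)(T\,u\A U)\A U$, and the rules
\[T\,n\to\mi{nat}\qquad\qquad T\,(p\,u\,g)\to(x:T\,u)\,T\,(g\,x).\]
With $\mi{nat}<T<U$, (C1) holds and the rules are small. Opening $p\,u\,g$
gives $u:U^b$ and $g:T\,u\A U^b$. By (call), $T\,u:\st$. This provides the
premise of (pat) for $g$, and (call) then gives $T\,(g\,x):\st$. Note that $T$
occurs negatively in the type of $g$, which the positivity conditions of
\cite[Section 9]{FI} do not allow.

\section{Necessity of the restrictions}\label{limits}

None of the rules below is recursive. Item 2 is a variant of Girard's operator
$J$ \cite{HM}. For the kind $\st\A\st$, item 3 is a known paradox of injective
type constructors, associated with Hur and Kiselyov; see \cite{Weirich}.

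\begin{proposition}\label{counter}
Strong normalization fails in Theorem \ref{main} after any one of the following
changes:
\begin{enumerate}
\item dropping local confluence;
\item allowing a symbol as a predicate argument of $l$ in Definition
\ref{analysis};
\item allowing (inj) to infer $\approx$ for arguments of kind $K$, where $K$ is
any closed typable kind that is not flat;
\item dropping (A3).
\end{enumerate}
\end{proposition}
\begin{proof}
Let $N,C:\st$ be constant symbols.

(1) Take $F:\st$ with the rules $F\to N$ and $F\to N\A N$. Then $d=[x:F]x\,x$
has the types $F\A N$, $N\A N$ and $F$, and $d\,d\to d\,d$.

(2) Take $j:(X:\st)X\A X$, a constructor $c:((X:\st)X\A X)\A C$, and the rule
$j\,C\,(c\,z)\to z\,C\,(c\,z)$. The term $j\,C\,(c\,j)$ rewrites to itself.

(3) Let $K=(\vec y:\vec T)\st$, where some $T_i$ is a kind
$(\vec z:\vec V)\st$. Add a constant of type $(X:\st)X$, so that every type has
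a default inhabitant. Every kind has one too, of the form $[\ldots]N$. For
$G:K$ and $A:\st$, let $G\langle A\rangle$ be $G$ applied to $[\vec z:\vec V]A$
at position $i$ and to default inhabitants elsewhere, with the types
instantiated accordingly. Take constant symbols $E:K\A\st$ and $R:\st\A\st$.
Let $R'=[\vec y:\vec T]R\,(y_i\vec u)$, with default inhabitants $\vec u$, so
that $R'\langle A\rangle\to^*R\,A$. Now take a constructor $c$ of $R$ and a
symbol $\mi{out}$ of arity $2$:
\begin{gather*}
c:(G:K)(G\langle E\,G\rangle\A N)\A R\,(E\,G)\qquad
\mi{out}:(G:K)\,R\,(E\,G)\A G\langle E\,G\rangle\A N\\
\mi{out}\;G\,(c\,G'\,h)\to h .
\end{gather*}
Opening $c$ gives $E\,G\approx E\,G'$, so the rule is well-formed if we may
infer $G\approx G'$. Let $d=[x:R\,(E\,R')]\,\mi{out}\,R'\,x\,x$. The term
$d\,(c\,R'\,d)$ has type $N$ and reduces to itself in two steps.

(4) Take a constant $c:(C\A\st)\A C$, a symbol
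$F:(C\A\st)\A(C\A\st)\A C\A C\A\st$ of arity $3$, and the rules
\[F\,X\,Y\,(c\,X)\to X\qquad\qquad F\,X\,Y\,(c\,Y)\to Y.\]
They are instances of the small well-formed rules $F\,X\,Y\,z\to X$ and
$F\,X\,Y\,z\to Y$. Their only overlap is $F\,X\,X\,(c\,X)$, which both rewrite
to $X$. So reduction is locally confluent. Write $u\doteq v$ for
$(P:C\A\st)P\,u\A P\,v$, and let
\begin{align*}
R&=[z:C](G:C\A\st)(c\,G\doteq z)\A G\,z\A N, & k&=c\,R,\\
d&=[x:R\,k]\,x\,R\,q\,x, & q&=[P:C\A\st][p:P\,k]p,\\
w&=[G:C\A\st][e:c\,G\doteq k][g:G\,k]\;d\,(e\,([z:C]F\,G\,R\,z\,k)\,g).
\end{align*}
Since $F\,G\,R\,(c\,G)\,k\to G\,k$ and $F\,G\,R\,k\,k\to R\,k$, the argument of
$d$ in $w$ has type $R\,k$. So $w:R\,k$ and $d\,w:N$. Finally,
\[d\,w\to w\,R\,q\,w\to^*d\,(q\,([z:C]F\,R\,R\,z\,k)\,w)\to^*d\,w.\qedhere\]
\end{proof}

\section{Conclusion}

A partial interpretation that is invariant under untyped reduction allows
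strong normalization of CAC to be proved from local confluence, with confluence
and subject reduction as consequences. Predicate-level rules may overlap, and
safeness and (I6) give way to the unification of indices, with injectivity
available exactly at flat kinds.

Theorem \ref{main} does not formally contain the theorem of \cite{FI}. The
admissibility of recursors is there a semantic property of a different
interpretation, so we checked the canonical recursors and the recursor of
$\mi{trm}$ directly. Our format also differs on some secondary points: arities
are fixed, the types of symbols are saturated, $\rho$ must come from
unification, only constant predicate symbols have monotone arguments, and
Definition \ref{signs} restricts dependent products in negative position. We
have not considered $\eta$-conversion, the additional sort of \cite{Werner}, or
logical consistency.

\begin{thebibliography}{99}\small
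\bibitem{Abel} A.~Abel. Type-based termination, inflationary fixed-points, and
mixed inductive-coinductive types. \emph{FICS 2012}, EPTCS 77, 1--11.
\bibitem{Bar} H.~Barendregt. Lambda calculi with types. \emph{Handbook of Logic
in Computer Science}, vol.~2, Oxford University Press, 1992.
\bibitem{Thesis} F.~Blanqui. \emph{Th\'eorie des types et r\'ecriture}. PhD
thesis, Universit\'e Paris XI, 2001. English version: arXiv:cs/0610068.
\bibitem{RTA03} F.~Blanqui. Rewriting modulo in deduction modulo. \emph{RTA
2003}. arXiv:cs/0610071.
\bibitem{RTA04} F.~Blanqui. A type-based termination criterion for
dependently-typed higher-order rewrite systems. \emph{RTA 2004}.
arXiv:cs/0610062.
\bibitem{MSCS} F.~Blanqui. Definitions by rewriting in the Calculus of
Constructions. \emph{Math. Structures Comput. Sci.} 15(1):37--92, 2005.
\bibitem{FI} F.~Blanqui. Inductive types in the Calculus of Algebraic
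Constructions. \emph{Fundamenta Informaticae} 65(1--2):61--86, 2005.
arXiv:cs/0610073.
\bibitem{BGH} F.~Blanqui, G.~Genestier and O.~Hermant. Dependency pairs
termination in dependent type theory modulo rewriting. \emph{FSCD 2019}.
arXiv:1906.11649.
\bibitem{BT} V.~Breazu-Tannen. Combining algebra and higher-order types.
\emph{LICS 1988}.
\bibitem{Coq86} T.~Coquand. An analysis of Girard's paradox. \emph{LICS 1986}.
\bibitem{Coq92} T.~Coquand. Pattern matching with dependent types.
\emph{Workshop on Types for Proofs and Programs}, 1992.
\bibitem{CP} T.~Coquand and C.~Paulin-Mohring. Inductively defined types.
\emph{COLOG-88}, LNCS 417.
\bibitem{Dybjer} P.~Dybjer. A general formulation of simultaneous
inductive-recursive definitions in type theory. \emph{J. Symbolic Logic} 65(2),
2000.
\bibitem{GLT} J.-Y.~Girard, Y.~Lafont and P.~Taylor. \emph{Proofs and Types}.
Cambridge University Press, 1989.
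\bibitem{HM} R.~Harper and J.~Mitchell. Parametricity and variants of Girard's
$J$ operator. \emph{Inform. Process. Lett.} 70, 1999.
\bibitem{JO} J.-P.~Jouannaud and M.~Okada. Abstract data type systems.
\emph{Theoret. Comput. Sci.} 173(2), 1997.
\bibitem{McBride} C.~McBride. \emph{Dependently typed functional programs and
their proofs}. PhD thesis, University of Edinburgh, 1999.
\bibitem{Mendler} N.~P.~Mendler. \emph{Inductive definition in type theory}.
PhD thesis, Cornell University, 1987.
\bibitem{SSSB} F.~Sieczkowski, S.~Stepanenko, J.~Sterling and L.~Birkedal. The
essence of generalized algebraic data types. \emph{POPL 2024}.
\bibitem{Wal} D.~Walukiewicz-Chrz\k{a}szcz. Termination of rewriting in the
Calculus of Constructions. \emph{J. Funct. Programming} 13(2), 2003.
\bibitem{Weirich} S.~Weirich. Paradoxical typecase. Slides,
\url{https://www.cis.upenn.edu/~sweirich/talks/wg28-paradoxes.pdf}.
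\bibitem{Werner} B.~Werner. \emph{Une th\'eorie des constructions inductives}.
PhD thesis, Universit\'e Paris VII, 1994.
\end{thebibliography}

\end{document}
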